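\documentclass[final]{siamltex}
\usepackage{amsmath, amssymb, amsfonts}

\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\eps}{\epsilon}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\moddf}{|\partial_x|}
\newcommand{\Hi}{\mathbf{H}}
\newcommand{\Bo}{\mathbf{B}}
\newcommand{\Ro}{\mathbf{R}^\eps}
\newcommand{\Er}{\mathcal{E}^\eps}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\tz}{\tilde{z}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tchi}{\tilde{\chi}}

\title{Vorticity Fronts and Burgers-Hilbert Waves beyond the Smooth Lifespan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study small solutions of the inviscid Burgers-Hilbert equation and of the two-dimensional Euler equations near a symmetric vorticity front. We prove that, on the cubically nonlinear time-scale, they converge along subsequences to global weak solutions of the asymptotic equation of Dritschel and of Biello and Hunter. The initial profile is an arbitrary $L^2$-function and the slow time is unrestricted, so the result covers solutions with shocks or filaments. Compactness comes from Morawetz estimates that survive the loss of smoothness. The limit is unique for as long as the asymptotic equation has a classical solution.
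\end{abstract}

\begin{keywords}
Vorticity discontinuities, filamentation, Burgers-Hilbert equation, weak solutions, Morawetz estimates, normal forms.
\end{keywords}

\begin{AMS}
35L65, 35Q31, 76B47.
\end{AMS}

\section{Introduction}

This paper concerns two initial value problems whose small solutions oscillate in time with frequency one. The first is the inviscid Burgers-Hilbert equation on the line,
\begin{equation}
u_t+\eps uu_x=\Hi u,
\label{bh}
\end{equation}
where the Hilbert transform $\Hi$ has symbol $-i\operatorname{sgn}\xi$ and $\eps>0$ is small. The second is the incompressible Euler equation near the shear flow $(|y|,0)$, whose vorticity jumps from $1$ to $-1$ across $y=0$. We put $z=(x,y)$ and write the vorticity as $2\theta-1$, with $0\le\theta\le1$. Then
\begin{equation}
\begin{split}
&\theta_t+\operatorname{div}(\theta\mathbf{u})=0,\qquad f=\theta-1_{\{y<0\}},\\
&\mathbf{u}(t,z)=(|y|,0)+\frac1\pi\int_{\Rl^2}\frac{(\ty-y,\ x-\tx)}{|z-\tz|^2}\,f(t,\tz)\,d\tz .
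\end{split}
\label{euler}
\end{equation}
We call $\eta=\int f\,dy$ the height. If $\theta$ is the indicator function of the region below a graph, then that graph is $y=\eta(t,x)$.

Both problems have the linearization $w_t=\Hi w$, which is solved by the group $e^{t\Hi}=\cos t+\Hi\sin t$. Formal expansions \cite{biello,dritschel} predict that $u$, and $\eta/\eps$ for a front of amplitude $\eps$, are close to $e^{t\Hi}v(\eps^2t)$. In the real form given in \cite{hs}, the equation for $v(\tau,x)$ is
\begin{equation}
v_\tau+\partial_xF[v]=0,\qquad
F[v]=\tfrac12v^2\moddf v-\tfrac12v\moddf v^2+\tfrac16\moddf v^3,
\label{asym}
\end{equation}
where $\moddf=\Hi\partial_x$.

Hunter and Ifrim \cite{hi} proved that $H^2$-solutions of \eq{bh} stay smooth for times of the order $\eps^{-2}$; see also \cite{hitw}. Hunter, Moreno-Vasquez, Shu and Zhang \cite{hmsz} justified \eq{asym} for both problems, with a rate, for as long as its solution stays in a high-order Sobolev space. These results end where the phenomena of main interest begin. Solutions of \eq{bh} can form shocks \cite{castro,yang}, and in computations even very shallow fronts overturn and shed filaments on the cubic time-scale \cite{dritschel}. We show that \eq{asym} governs both problems regardless of these events.

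We use the following classes of solutions.

An \emph{entropy solution} of \eq{bh} is a weak solution $u\in C([0,\infty);L^2)$ that is bounded on $[t_0,t_1]\times\Rl$ whenever $0<t_0<t_1$ and satisfies $(u^2/2)_t+\eps(u^3/3)_x\le u\Hi u$. For all $L^2$-data, Bressan and Nguyen \cite{bn} constructed a Kruzhkov solution with this continuity and boundedness. It satisfies the inequality, which is an integral of the Kruzhkov inequalities.

A \emph{front solution} of \eq{euler} is a weak-$*$ continuous distributional solution with $0\le\theta\le1$ such that, on each bounded time-interval, $f$ is supported in a horizontal strip and the impulse $\int|y||f|\,dz$ is bounded. Such solutions exist globally for all initial data of this type (Section~\ref{sec:balance}). The vorticity may be smooth, or it may jump across an arbitrarily convoluted curve.

For \eq{asym}, we write $\tilde w=w(\tx)$, $\delta w=w-\tilde w$, $\zeta=x-\tx$, and define
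\[
\Lambda(w_1,w_2,w_3,w_4)=\frac1{12\pi}\iint\frac{\delta w_1\delta w_2\delta w_3\delta w_4}{\zeta^2}\,dxd\tx,
\qquad k[w](x)=\int\frac{(\delta w)^4}{\zeta^2}\,d\tx .
\]
We denote the inner product and norm of $L^2(\Rl)$ by $(\cdot,\cdot)$ and $\|\cdot\|$. For smooth $v$ we have $(g,F[v])=\Lambda(g,v,v,v)$. A \emph{dissipative solution} of \eq{asym} is a weakly continuous map $v:[0,\infty)\to L^2$ such that $\|v(\tau)\|\le\|v(0)\|$ and
\begin{equation}
\sup_{n\in\mathbb Z}\int_0^T\!\!\int_n^{n+1}k[v]\,dxd\tau<\infty,\qquad
\frac d{d\tau}(v,\varphi)=\Lambda(\varphi',v,v,v)
\label{weak}
\end{equation}
for all $T>0$ and $\varphi\in C_c^\infty(\Rl)$. Constantin, Dritschel and Germain \cite{cdg} used a weak formulation of this kind to construct spatially periodic solutions of \eq{asym} with finite Hamiltonian.

Let $\tau=\eps^2t$ and $\Ro=e^{\tau\Hi/\eps^2}$. For a family of entropy solutions $u^\eps$ and a profile $\sigma$, set
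\[
w^\eps(\tau)=u^\eps(t),\qquad \Er[\sigma]=\tfrac12(u^\eps-\sigma)^2.
\]
For a family of front solutions $\theta^\eps$, set
\[
w^\eps(\tau)=\eps^{-1}\eta^\eps(t),\qquad
\Er[\sigma]=\eps^{-2}\int|y-\eps\sigma|\,\bigl|\theta^\eps-1_{\{y<\eps\sigma\}}\bigr|\,dy .
\]
The last expression equals $\frac12(w^\eps-\sigma)^2$ when the front is a graph. In general, it also counts the impulse of the filaments.

\begin{theorem}
\label{th:main}
Let $v_0\in L^2(\Rl)$. Consider a family of entropy solutions of \eq{bh}, or of front solutions of \eq{euler}, with $\int\Er[v_0]\,dx\to0$ at $t=0$. Every sequence $\eps\to0$ has a subsequence for which there is a dissipative solution $v$ of \eq{asym} with $v(0)=v_0$ and the following properties. For all $T,R>0$,
\begin{equation}
\int_0^T\!\!\int_{-R}^R\Er[\Ro v]\,dxd\tau\to0,
\label{conv}
\end{equation}
and $(\Ro)^{-1}w^\eps\to v$ weakly in $L^2$, uniformly for $0\le\tau\le T$. For fronts, moreover,
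\begin{equation}
\int_0^T\!\!\int_{-R}^R\Er[w^\eps]\,dxd\tau=O(\eps^{1/2}).
\label{sharp}
\end{equation}
\end{theorem}

Estimate \eq{sharp} says that filaments carry a vanishing fraction of the impulse in any bounded region, on average over any interval of slow time. In two situations the convergence is global in space and no subsequence is needed.

\begin{theorem}
\label{th:strong}
Assume the hypotheses of Theorem~\ref{th:main}.

{\rm(i)} If $\tau_\eps\to0$, then $\sup_{\tau\le\tau_\eps}\int\Er[\Ro v_0]\,dx\to0$.

{\rm(ii)} If \eq{asym} has a solution $V\in C^1([0,T];H^3)$ with $V(0)=v_0$, then every dissipative solution with data $v_0$ equals $V$ on $[0,T]$, and
\[
\sup_{\tau\le T}\int\Er[\Ro V]\,dx\to0 .
\]
\end{theorem}

Part (i) is an enhanced lifespan without smoothness. Even if shocks or filaments are present initially, the motion is linear to leading order for all times $o(\eps^{-2})$. This time-scale is optimal: if $0\ne v_0\in H^4$, then $V$ exists for some $T>0$ \cite{hmsz}, and it is not stationary because $(v_0,F[v_0])>0$.

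The proof has to overcome three obstacles. First, the conserved impulse controls only an $L^2$-norm, and \eq{asym} is cubic. The Hamiltonian of \eq{asym} would give compactness, but neither \eq{bh} nor \eq{euler} conserves it. Second, the normal form arguments of \cite{hi,hitw,hmsz} require small slopes. Third, an overturned front has no closed equation for its height.

Our main tool is a pair of virial identities in which the flux of impulse is positive. Formally, for solutions with zero mean, they are
\begin{align*}
\frac d{dt}\int\Bigl(\tfrac12xu^2+\eps u^2\Hi u\Bigr)dx&=\frac{\eps^2}{12\pi}\int k[u]\,dx,\\
\frac d{dt}\int xyf\,dz&=\frac2\pi\iint_{y>\ty}\frac{(y-\ty)^2}{|z-\tz|^2}\,\theta(z)\bigl(1-\theta(\tz)\bigr)\,dzd\tz .
\end{align*}
Neither identity involves a small slope, and the second does not involve a graph. They express the fact that short waves and filaments move quickly to the right. We replace $x$ by a bounded weight and obtain local smoothing estimates that are uniform on the cubic time-scale.

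The use of a bounded monotone weight goes back to Morawetz and, for local smoothing, to Kato \cite{kato}. Guo and Luo \cite{gl} use a monotone weighted integral to prove local decay of Yudovich solutions near shear flows in a channel. We filter the fast oscillation as in Schochet \cite{schochet}, and our uniqueness proof is a relative entropy argument \cite{dafermos}. The geometrical optics of DiPerna and Majda \cite{dm} also applies to solutions with shocks, but its limit equations are quadratic.

Some questions remain open. We work on the line, since the argument needs impulse to be able to escape to infinity. The smooth theory in \cite{hmsz} allows every shear flow $(my+|y|,0)$, whereas we treat only $m=0$. Finally, we do not show that the limit is unique after the classical solution ceases to exist.

\section{Proof of the main theorem}

We prove Theorem~\ref{th:main} first for fronts and then for \eq{bh}. In each case, a Morawetz estimate verifies the hypotheses of one compactness lemma, and we then identify the limit.

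\subsection{Weights and compactness}

Let $\jp{x}=(1+x^2)^{1/2}$. Let $\chi$ be the convolution of $\jp{x}^{-3/2}$ with a nonzero, nonnegative Schwartz function whose Fourier transform is supported in $[-1,1]$, and put $\phi(x)=\int_{-\infty}^x\chi$. Then $\chi$ is comparable to $\jp{x}^{-3/2}$ and $|\chi'|+|\chi''|\le C\jp{x}^{-5/2}$. Also, $\kappa*\chi\le C\chi$ for every integrable $\kappa\ge0$ that is $O(x^{-2})$ at infinity. We write
\[
\|g\|_*=\sup\frac{|g|+|g'|}{\chi},\qquad \|w\|_\chi=\Bigl(\int\chi w^4\,dx\Bigr)^{1/4}.
\]
The norms $\|\chi\|_*$, $\|\varphi'\|_*$ and $\|\Hi\varphi'\|_*$ are finite for $\varphi\in C_c^\infty$, and
\begin{equation}
|\delta g|\le C\|g\|_*(\chi+\tchi)\,|\zeta|/\jp{\zeta}.
\label{dg}
\end{equation}

\begin{lemma}
\label{lem:B}
Suppose that $\gamma$ is smooth and bounded, with $|\gamma'|\le C\chi$ and $|\gamma''|+|\gamma'''|\le C\jp{x}^{-5/2}$. Then
\[
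\Bo_\gamma w=-\tfrac12\bigl(\Hi(\gamma\Hi w)+\gamma w\bigr)=\frac1{2\pi}\int\frac{\delta\gamma}{\zeta}\,(\Hi w)(\tx)\,d\tx
\]
defines a bounded symmetric operator on $L^2$, with $\|\partial_x\Bo_\gamma w\|_*\le C\|w\|$ and
\[
(w,\Bo_\gamma w)=\tfrac12\int\gamma\bigl((\Hi w)^2-w^2\bigr),\qquad(\Hi w,\Bo_\gamma w)=-\int\gamma w\Hi w .
\]
\end{lemma}

\begin{proof}
The identities follow from $\Hi^*=-\Hi$ and $\Hi^2=-1$. The first two $x$-derivatives of $\delta\gamma/\zeta$ are $O(\jp{x}^{-5/2})$ for $|\zeta|\le\jp{x}/2$, and $O(\chi|\zeta|^{-1}+\zeta^{-2})$ otherwise. Their $L^2(d\tx)$-norms are therefore $O(\chi)$.
\end{proof}

By \eq{dg} and H\"older's inequality,
\begin{equation}
|\Lambda(g,w_1,w_2,w_3)|\le C\|g\|_*\|w_1\|\Bigl(\int\chi k[w_2]\int\chi k[w_3]\Bigr)^{1/4}.
\label{Lam}
\end{equation}
On $\xi_1+\dots+\xi_4=0$, the symbol of $\Lambda$ is a multiple of $\sum_{j=1}^4|\xi_j|-\sum_{j=2}^4|\xi_1+\xi_j|$. This vanishes when three of the frequencies have the same sign. Hence we have the invariance, known from \cite{biello},
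\begin{equation}
\Lambda(e^{\alpha\Hi}\varphi',e^{\alpha\Hi}v,e^{\alpha\Hi}v,e^{\alpha\Hi}v)=\Lambda(\varphi',v,v,v)
\label{inv}
\end{equation}
for $v\in H^\infty$ and $\varphi\in C_c^\infty$. Mollification increases $\int\chi k[v]$ by at most a constant factor. Thus \eq{Lam} extends \eq{inv} to all $v\in L^2$ with $\int\chi(k[v]+k[\Hi v])<\infty$.

We also use an elementary averaging fact. If $\Phi(\alpha,\tau)$ is continuous and $2\pi$-periodic in $\alpha$, measurable in $\tau$, and $\sup_\alpha|\Phi|$ is integrable, then
\begin{equation}
\int\Phi(\tau/\eps^2,\tau)\,d\tau\to\frac1{2\pi}\int\!\!\int_0^{2\pi}\Phi(\alpha,\tau)\,d\alpha d\tau .
\label{avg}
\end{equation}

\begin{lemma}
\label{lem:compact}
Let $w^\eps$ be bounded in $L^\infty(0,\infty;L^2)$ along a sequence $\eps\to0$, and put $v^\eps=(\Ro)^{-1}w^\eps$. Assume the following for every $T$.

{\rm(a)} For each $\varphi\in C_c^\infty$, the sequence $(v^\eps,\varphi)$ is the sum of a bounded sequence in $W^{1,3/2}(0,T)$ and a sequence that tends to zero uniformly.

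{\rm(b)} There are functions $\hat w^\eps$ with $w^\eps-\hat w^\eps\to0$ in $L^2_{loc}([0,\infty)\times\Rl)$ and
\[
\sup_{n\in\mathbb Z}\int_0^T\!\!\iint\frac{\chi(x-n)\,(\delta\hat w^\eps)^4}{\zeta^2+\eps^2+\eps^2(\delta\hat w^\eps)^2}\,dxd\tx d\tau\le C_T .
\]
Then, along a subsequence, $v^\eps\to v$ weakly in $L^2$, locally uniformly in $\tau$, and $w^\eps-\Ro v\to0$ in $L^2_{loc}([0,\infty)\times\Rl)$. Moreover,
\begin{equation}
\sup_{n\in\mathbb Z}\int_0^T\!\!\int\chi(x-n)\bigl(k[v]+k[\Hi v]\bigr)\,dxd\tau<\infty .
\label{kv}
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from (a) and the Arzel\`a-Ascoli theorem. It implies that $A_r(w^\eps-\Ro v)\to0$ pointwise and boundedly, where $A_r$ is the average over $(x-r,x+r)$. For $|\zeta|\le r\le1$, $\lambda>0$ and $d\in\Rl$, we have
\[
d^2\le\lambda^2+\Bigl(\frac{r^2+\eps^2}{\lambda^2}+\eps^2\Bigr)\frac{d^4}{\zeta^2+\eps^2+\eps^2d^2}.
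\]
Taking $\lambda=r^{1/4}$ and using (b), we find that
\[
\limsup_{\eps\to0}\int_0^T\!\!\int_{-R}^R(w^\eps-A_rw^\eps)^2\le Cr^{1/2}.
\]
Since $\|(1-A_r)\Ro v\|=\|(1-A_r)v\|$, letting $r\to0$ proves the strong convergence.

Next, restrict the integral in (b) to $|x|,|\tx|\le A$, $|\zeta|\ge1/A$, and replace $|\delta\hat w^\eps|$ by $\min(|\delta\hat w^\eps|,A)$. The strong convergence allows us to substitute $\Ro v$ for $\hat w^\eps$. We apply \eq{avg} and let $A\to\infty$. This gives \eq{kv}, because the mean of $(\delta e^{\alpha\Hi}v)^4$ over $\alpha$ is $\frac38((\delta v)^2+(\delta\Hi v)^2)^2$.
\end{proof}

\subsection{Balance laws for fronts}
\label{sec:balance}

Let $s=y-\ty$, and let a tilde on $f$ or $\theta$ denote evaluation at $\tz$. Define
\[
a=\int|f|\,dy,\qquad p=\int yf\,dy,\qquad P=\int p\,dx,\qquad D=p-\tfrac12\eta^2 .
\]
Since $|f|\le1$ and $f$ has the sign of $y$, we have $a^2\le4p$. A direct calculation gives
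\begin{equation}
\eps^2\Er[\sigma]=p-\eps\sigma\eta+\tfrac12\eps^2\sigma^2=D+\tfrac12(\eta-\eps\sigma)^2,
\label{dist}
\end{equation}
so $D\ge0$. Splitting the next integral at $|z-\tz|=P^{1/3}$, we get
\begin{equation}
\sup_z\int\frac{|\tf|}{|z-\tz|}\,d\tz\le CP^{1/3}.
\label{vel}
\end{equation}

Existence of front solutions follows by the usual regularization. Truncate $f(0)$ to $|x|<n$, and replace the kernel in \eq{euler} by $(2\pi)^{-1}\nabla^\perp[\beta(z/n)\log(|z|^2+n^{-2})]$, where $\beta$ is an even cut-off function. Picard iteration for the flow map gives a global solution with $f\in L^1$. It conserves $P$, because the kernel is odd. The kernels are uniformly bounded by $C|z|^{-1}\log(2+|z|)$. As in \eq{vel}, the perturbation velocities are then uniformly bounded, which keeps $f$ in a strip, and the tails of their defining integrals are uniformly small. Thus a subsequence converges weak-$*$, its velocities converge locally uniformly, and the limit is a front solution.

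We describe the fluxes by the nonnegative measure
\[
d\nu=1_{\{y>\ty\}}\,\theta(1-\tilde\theta)\,dzd\tz .
\]
Its marginal in $(x,\tx,s)$ has density $\mu=\int\theta(x,\ty+s)(1-\theta(\tx,\ty))\,d\ty$ on $s>0$. For $y>\ty$,
\begin{equation}
\theta(1-\tilde\theta)=|f|1_{\{0<\ty<y\}}+|\tf|1_{\{\ty<y<0\}}-f\tf .
\label{alg}
\end{equation}
Integrating \eq{alg}, and using $\theta-\tilde\theta\le\theta(1-\tilde\theta)\le|f|+|\tf|$, we obtain
\begin{equation}
\begin{split}
&(\delta\eta-s)_+\le\mu\le a+\tilde a,\\
&\int_0^\infty\bigl[\mu(x,\tx,s)+\mu(\tx,x,s)\bigr]ds=D+\tilde D+\tfrac12(\delta\eta)^2 .
\end{split}
\label{mu}
\end{equation}
If $y>\ty$, then either $|\ty|\le y$ and $\theta=|f|$, or $|y|<-\ty$ and $1-\tilde\theta=|\tf|$. Hence, for any $\Theta\ge0$,
\begin{equation}
\begin{split}
&\iint_{y>\ty}\Theta\bigl(\max(|y|,|\ty|)\bigr)\,\theta(1-\tilde\theta)\,dyd\ty\\
&\qquad\le2\int\Theta(|y|)\,|y|\bigl(|f(x,y)|+|f(\tx,y)|\bigr)dy .
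\end{split}
\label{mom}
\end{equation}

Introduce the symmetric kernels
\[
n_g=\frac1\pi\frac{s\,\delta g}{\zeta^2+s^2},\qquad
j=\frac1\pi\frac{s(\chi y-\tchi\ty)+s^2\,\delta\phi/\zeta}{\zeta^2+s^2},
\]
and the functionals
\begin{align*}
N(f;g)&=\int f\int_0^{|y|}\bigl(g-e^{-r\moddf}g\bigr)\,dr\,dz-\tfrac12\iint n_gf\tf,\\
J(f)&=\int\chi y^2|f|\,dz-\tfrac12\iint jf\tf .
\end{align*}

\begin{lemma}
\label{lem:balance}
For a front solution, $P$ is constant. If $\varphi\in L^2\cap C^2$ and $\|\varphi'\|_*<\infty$, then
\begin{equation}
\frac d{dt}(\eta,\varphi)=(\Hi\eta,\varphi)+N(f;\varphi'),\qquad
\frac d{dt}\int\phi p=\int\phi\,\eta\Hi\eta+J(f).
\label{bal}
\end{equation}
Moreover, for every $\theta\in[0,1]$ with $P<\infty$ and $f$ supported in a strip,
\begin{equation}
N(f;g)=\int n_g\,d\nu,\qquad J(f)=\int j\,d\nu .
\label{rep}
\end{equation}
\end{lemma}

\begin{proof}
The function $f$ satisfies $f_t+\operatorname{div}(f\mathbf u)=u_2(x,0)\delta_{y=0}$, where $u_2$ is the vertical velocity. Suppose first that $\varphi$ and $\phi$ have compact support. Testing with $\varphi(x)$ and symmetrizing in $(z,\tz)$, we get
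\[
\frac d{dt}(\eta,\varphi)=\int\varphi'|y|f-\tfrac12\iint n_{\varphi'}f\tf-\int f\,e^{-|y|\moddf}\Hi\varphi .
\]
This is the first identity in \eq{bal}, since $\partial_re^{-r\moddf}\Hi\varphi=e^{-r\moddf}\varphi'$. Testing with $y\phi(x)$ gives the second, since
\[
\int\phi u_2f=\frac1{2\pi}\iint\frac{\delta\phi}\zeta\Bigl(1-\frac{s^2}{\zeta^2+s^2}\Bigr)f\tf .
\]

To remove the support condition, multiply $\varphi$ and $\phi$ by a cut-off function of $x/R$. The norms $\|\varphi'\|_*$ stay bounded, because $\varphi=O(\jp{x}^{-1/2})$. Also $|\delta\phi/\zeta|\le C(1+|x|+|\tx|)^{-1}$ uniformly in $R$. Dominated convergence applies by \eq{dg}, \eq{vel} and Hilbert's inequality for $a\in L^2$. The same argument with $\phi=1$ shows that $P$ is constant.

For \eq{rep}, insert \eq{alg}. The term $-f\tf$ gives the bilinear parts of $N$ and $J$. In the first term of \eq{alg}, fix $z$ with $y>0$ and integrate over $\tx$, with $0<s<y$ fixed. This gives
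\[
\int n_g\,d\tx=g-e^{-s\moddf}g,\qquad
\int j\,d\tx=\chi y-(y-s)e^{-s\moddf}\chi+\int_0^se^{-r\moddf}\chi\,dr .
\]
The last term is verified by differentiating in $s$ and integrating by parts in $\tx$. When we integrate the second expression over $0<s<y$, the two Poisson terms cancel and leave $\chi y^2$. The second term of \eq{alg} is treated in the same way and gives the linear parts for $y<0$.
\end{proof}

\subsection{Morawetz estimate for fronts}

For a small constant $\ell$ to be chosen, let $f_1=f1_{\{|y|\le\ell\}}$ and $f_2=f-f_1$. Let $\eta_1$, $\nu_1$, $\mu_1$ correspond to $f_1$. Then $\nu_1$ is the restriction of $\nu$ to $|y|,|\ty|\le\ell$. Define $G=G_1+G_2$ by
\[
G_1=\int(\chi+\tchi)\frac{s^2}{\zeta^2+s^2}\,d\nu_1,\qquad G_2=\int\chi y^2|f_2|\,dz .
\]
These quantities are bounded on bounded time-intervals.

\begin{lemma}
\label{lem:front}
There are numerical constants $\ell,P_0,C>0$ such that every front solution with $P\le P_0$ satisfies
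\begin{equation}
\int_0^tG\,dt'\le C(P+tP^2),
\label{mor}
\end{equation}
and
\begin{equation}
\begin{split}
|N(f_1;g)|&\le C\|g\|_*(PG)^{1/2},\\
|N(f;g)-N(f_1;g)|&\le C\|g\|_*P^{1/3}G^{2/3}.
\end{split}
\label{Nest}
\end{equation}
\end{lemma}

\begin{proof}
We begin with a nonlinear lower bound in the spirit of \cite{castro}:
\begin{equation}
G_1\ge c\int\chi|f_1|\min\bigl(y^2,|y|^5/P\bigr)\,dz .
\label{lower}
\end{equation}
Fix $z$ with $0<y\le\ell$, and put $r=\max(y,64P/y^2)$. The set where $a>y/4$ has measure at most $r$. Hence $\tilde a\le y/4$ on a set of points $\tx$ with $|\zeta|\le r$ and measure at least $r$. At these points $\int_0^{y/2}(1-\tilde\theta)\,d\ty\ge y/4$, and $s^2/(\zeta^2+s^2)\ge y^2/(8r^2)$ for $0<\ty<y/2$. Thus
\[
\int_{-\ell\le\ty<y}\frac{s^2}{\zeta^2+s^2}(1-\tilde\theta)\,d\tz\ge\frac{y^3}{32r}.
\]
The lower half-plane is treated symmetrically, using the weight $\tchi$. This proves \eq{lower}.

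\emph{Estimating $J(f_1)$:} We have $\delta\phi/\zeta\ge0$ and
\[
\chi y-\tchi\ty=\tfrac12(\chi+\tchi)s+\tfrac12(y+\ty)\delta\chi .
\]
By \eq{rep}, Young's inequality, \eq{dg} and \eq{mom},
\[
J(f_1)\ge\frac{G_1}{4\pi}-C\int\frac{\chi+\tchi}{\jp{\zeta}^2}(y^2+\ty^2)\,d\nu_1\ge\frac{G_1}{4\pi}-C\int\chi|y|^3|f_1|\,dz,
\]
with $C$ independent of $\ell$. For $|y|\le\ell$,
\[
|y|^3\le\ell^{-1}P|y|+\ell\min\bigl(y^2,|y|^5/P\bigr).
\]
In view of \eq{lower}, we can fix $\ell$ so small that $J(f_1)\ge G_1/(8\pi)-CP^2$. From now on constants may depend on $\ell$, and $P_0\le\ell^3$.

\emph{Estimating $J(f)-J(f_1)$:} By symmetry,
\[
|J(f)-J(f_1)-G_2|\le\iint_{|y|>\ell,\ |\ty|\le|y|}|j||f||\tf| .
\]
Since $\delta\phi/\zeta\le C\chi\jp{\zeta}$, in this region we have
\[
|j|\le\frac{\chi|y|}{|z-\tz|}+\frac{\tchi|\ty|}{|z-\tz|}+\frac{C\chi y^2}{\jp{\zeta}} .
\]
The first term contributes at most $CP^{1/3}G_2$, by \eq{vel}. The third contributes at most $CP^{1/2}G_2$, since $\|a\|\le2P^{1/2}$. For the second, the part with $|\ty|\le\ell/2$ is at most $CP^2$, because $|z-\tz|\ge\ell/2$ there and $\int|f_2|\le P/\ell$. The part with $|\ty|>\ell/2$ is at most $CP^{1/3}G$, by \eq{vel} and \eq{lower}. If $P_0$ is small, we conclude that
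\begin{equation}
J(f)\ge cG-CP^2 .
\label{Jest}
\end{equation}

\emph{Estimating $N$:} By \eq{rep}, \eq{dg} and the Cauchy-Schwarz inequality,
\begin{equation}
|N(f_1;g)|\le\int|n_g|\,d\nu_1\le C\|g\|_*G_1^{1/2}\Bigl(\int\frac{\chi+\tchi}{\jp{\zeta}^2}\,d\nu_1\Bigr)^{1/2}.
\label{NCS}
\end{equation}
The last integral is at most $CP$ by \eq{mom}, which gives the first bound in \eq{Nest}.

For the second bound, note that $|e^{-r\moddf}g|\le C\|g\|_*\jp{x}^{-1}$ uniformly in $r$, since the Poisson kernel has mass one and is at most $1/|\zeta|$. Also,
\[
\int|n_g||\tf|\,d\tz\le C\|g\|_*\int\frac{\chi+\tchi}{\jp{\zeta}}\,\tilde a\,d\tx\le C\|g\|_*P^{1/2}\jp{x}^{-1}.
\]
Hence $|N(f;g)-N(f_1;g)|$ is at most $C\|g\|_*$ times
\[
\int\chi^{2/3}|y||f_2|\le G_2^{2/3}\Bigl(\int\frac{|f_2|}{|y|}\Bigr)^{1/3}\le CG_2^{2/3}P^{1/3}.
\]

To finish, put $\mathcal A=\int\phi p+\frac12(\eta,\Bo_\phi\eta)$, so that $|\mathcal A|\le CP$. By Lemma~\ref{lem:B}, we may take $\varphi=\Bo_\phi\eta$ in \eq{bal} after mollifying $\eta$ in time. The terms $\int\phi\eta\Hi\eta$ cancel in the limit. Then \eq{Jest} and \eq{Nest} give, in the sense of distributions,
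\[
\frac{d\mathcal A}{dt}\ge cG-CP^2-CP^{1/2}\bigl((PG)^{1/2}+P^{1/3}G^{2/3}\bigr)\ge\frac c2G-CP^2 .
\]
Integration proves \eq{mor}.
\end{proof}

\subsection{The limit for fronts}

By \eq{dist}, the hypothesis of Theorem~\ref{th:main} implies that $w^\eps(0)\to v_0$ in $L^2$ and $\eps^{-2}P\to\frac12\|v_0\|^2$. Thus $\|w^\eps(\tau)\|\le\|v_0\|+o(1)$, and \eq{mor} gives
\begin{equation}
\int_0^TG\,d\tau\le C_T\eps^4 .
\label{G4}
\end{equation}
The same bound holds for every translate of $\chi$.

We first prove \eq{sharp}. For $r\le1$, consider the set where $|x|,|\tx|\le R+1$ and $|\zeta|\le r$. Its part with $s\le r$ has $\nu$-measure at most $Cr^2P^{1/2}$, by \eq{mu}. Its part with $s>r$ has $\nu_1$-measure at most $CG_1$. Its $(\nu-\nu_1)$-measure is at most $CG_2$, by \eq{mom}. The identity in \eq{mu} therefore gives
\[
\int_{-R}^RD\,dx\le C\bigl(rP^{1/2}+G/r\bigr).
\]
Taking $r=\eps^{3/2}$ and using \eq{G4} and \eq{dist}, we obtain \eq{sharp}.

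Next, we apply Lemma~\ref{lem:compact}. With $g=\Ro\varphi'$, equation \eq{bal} becomes
\begin{equation}
\frac d{d\tau}(v^\eps,\varphi)=\eps^{-3}N(f;g),
\label{veq}
\end{equation}
so (a) follows from \eq{Nest} and \eq{G4}. For (b), take $\hat w^\eps=\eta_1/\eps$. We have $(\eta-\eta_1)^2\le4\int|y||f_2|\,dy$, which is controlled locally by $G_2$. Also, $\mu_1\ge(\delta\eta_1-s)_+$ implies that
\[
G_1\ge\frac1{24}\iint(\chi+\tchi)\frac{(\delta\eta_1)^4}{\zeta^2+(\delta\eta_1)^2}\,dxd\tx .
\]
Thus (b) holds. The lemma provides $v$, and \eq{conv} follows from \eq{dist} and \eq{sharp}.

It remains to pass to the limit in \eq{veq}. By \eq{Nest}, we may replace $f$ by $f_1$ with an error $O(\eps^{1/3})$ in $L^1(0,T)$. Define
\[
\mu^\eps(s)=\eps^{-1}\mu_1(\eps s),\qquad\mu_*^\eps(s)=(\delta\Ro v-s)_+ .
\]
Then \eq{rep} and \eq{inv} give
\begin{align*}
\eps^{-3}N(f_1;g)&=\frac1\pi\iiint_{s>0}\frac{s\,\delta g}{\zeta^2+\eps^2s^2}\,\mu^\eps\,dsdxd\tx,\\
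\Lambda(\varphi',v,v,v)&=\frac1\pi\iiint_{s>0}\frac{s\,\delta g}{\zeta^2}\,\mu_*^\eps\,dsdxd\tx .
\end{align*}
By \eq{mu} and \eq{mom},
\[
\int_0^\infty|\mu_1-(\delta\eta-s)_+|\,ds\le D+\tilde D+2\int|y|\bigl(|f_2(x,y)|+|f_2(\tx,y)|\bigr)dy .
\]
Together with \eq{sharp}, \eq{G4} and the strong convergence of $w^\eps-\Ro v$, this shows that $\mu^\eps-\mu_*^\eps\to0$ in $L^1_{loc}$ of $(\tau,x,\tx,s)$. Hence the contributions to the two integrals from the set
\[
|x|,|\tx|,s\le A,\qquad|\zeta|\ge1/A
\]
differ by $o(1)$ in $L^1(0,T)$.

Consider the complement of this set in the first integral. The region $s>A$ contributes at most $C\eps^{-4}G_1/A$, by \eq{dg}. On the rest of the complement, the integral of $(\chi+\tchi)\jp{\zeta}^{-2}$ in either variable is at most $C/A$. So \eq{NCS} and \eq{mom} bound its contribution by $C(\eps^{-4}G_1/A)^{1/2}$. The same bounds hold for the second integral, with $\int\chi(k[v]+k[\Hi v])$ in place of $\eps^{-4}G_1$.

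Letting $\eps\to0$ and then $A\to\infty$, we obtain \eq{weak}. This proves Theorem~\ref{th:main} for fronts.

\subsection{Morawetz estimate for entropy solutions}

We multiply $u$ by $\eps$, so that it solves \eq{bh} with $\eps=1$. Put $h=\Hi u$ and $P=\frac12\|u(0)\|^2$, and assume that $P>0$. The entropy inequality reads
\begin{equation}
(u^2/2)_t+(u^3/3)_x=uh-\mathfrak m,
\label{ent}
\end{equation}
where $\mathfrak m$ is a nonnegative measure. Since $(u,h)=0$, we have $\|u(t)\|^2\le2P$, and $\mathfrak m$ has total mass at most $P$. For $t>0$, \eq{ent} may be tested against bounded Lipschitz functions.

We regularize the cubic correction $u^2h$ at the length $\lambda=P$. Let
\[
S=\frac1\lambda\int_0^\lambda e^{-r\moddf}\,dr,\qquad
Lw=\moddf Sw=\frac1\pi\int\frac{\delta w}{\zeta^2+\lambda^2}\,d\tx .
\]
The kernel of $S$ is the probability density $\varrho(\zeta)=(2\pi\lambda)^{-1}\log(1+\lambda^2/\zeta^2)$. The choice of $\lambda$ gives $\|Sh\|_{L^\infty}\le C\lambda^{-1/2}\|u\|\le C$. In this subsection and the next,
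\[
G=\iint(\chi+\tchi)\frac{(\delta u)^4}{\zeta^2+\lambda^2}\,dxd\tx .
\]

\begin{lemma}
\label{lem:bh}
There are numerical constants $P_0,C>0$ such that every entropy solution with $P\le P_0$ satisfies
\[
\int_0^t\bigl(G+\|u\|_\chi^4\bigr)\,dt'\le C(P+tP^2).
\]
\end{lemma}

\begin{proof}
Writing $u=(u-A_ru)+A_ru$ and using Jensen's inequality, we get
\begin{equation}
\|u\|_\chi^4\le C(rG+P^2/r)\qquad\mbox{for }\lambda\le r\le1 .
\label{interp}
\end{equation}
We also have
\begin{equation}
\|\Hi w\|_\chi\le C\bigl(\|w\|_\chi+\|w\|_{H^{-1}}\bigr).
\label{Hchi}
\end{equation}
Indeed, split the kernel of $\Hi$ smoothly at $|\zeta|\sim1$. The compactly supported part is bounded on $L^4(\chi\,dx)$, and the other part belongs to $H^1$.

Define
\[
\mathcal A=\tfrac12\int\phi u^2+\tfrac12(u,\Bo_\phi u)+\int\chi u^2Sh,
\]
so that $|\mathcal A|\le CP$. For $t>0$, the function $Sh$ is Lipschitz, with $(Sh)_x=Lu$ and $(Sh)_t=-Su-\frac12Lu^2$. With $q=u+ih$, we have
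\[
\tfrac13u^3+2uh\,Sh-u^2Su=h^2(u-Su)+\operatorname{Re}\bigl[q^2(\tfrac13q-Sq)\bigr].
\]
It follows from \eq{ent} and Lemma~\ref{lem:B} that
\begin{equation}
\frac{d\mathcal A}{dt}=I_1+I_2+I_3-\int(\phi+2\chi Sh)\,d\mathfrak m,
\label{dA}
\end{equation}
where
\begin{align*}
I_1&=\int\chi\bigl(\tfrac23u^3Lu-\tfrac12u^2Lu^2\bigr)+\tfrac23\int\chi'u^3Sh,\qquad
I_2=\int\chi h^2(u-Su),\\
I_3&=\tfrac12\int u^2\partial_x\Bo_\phi u+\operatorname{Re}\int\chi q^2\bigl(\tfrac13q-Sq\bigr).
\end{align*}
The time-integral of the last term in \eq{dA} is $O(P)$.

\emph{Estimating $I_1$:} The first integral equals
\[
\frac1{6\pi}\iint\frac{\chi\,Q(u,\tilde u)}{\zeta^2+\lambda^2},\qquad Q(u,\tilde u)=u^2(u-\tilde u)(u-3\tilde u).
\]
Since $Q(u,\tilde u)+Q(\tilde u,u)=(\delta u)^4$, symmetrization gives $G/(24\pi)$ and an error bounded by
\[
C\iint\frac{|\delta\chi||\delta u|(|u|^3+|\tilde u|^3)}{\zeta^2+\lambda^2}\le CG^{1/4}\|u\|_\chi^3 .
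\]
Here we used \eq{dg} and H\"older's inequality. By \eq{Hchi}, the second integral in $I_1$ is at most $C(\|u\|_\chi^4+P^2)$. We fix a small $r$ in \eq{interp}, take $P_0\le r$, and obtain
\[
I_1\ge G/(48\pi)-CP^2 .
\]

\emph{Estimating $I_2$:} We claim that
\begin{equation}
\iint\varrho(\zeta)(\chi+\tchi)\bigl((\delta u)^4+(\delta h)^4\bigr)\le C\lambda(G+P^2).
\label{incr}
\end{equation}
For $|\zeta|\ge\lambda$ we have $\varrho\le\lambda/(\zeta^2+\lambda^2)$. For $|\zeta|<\lambda$, inserting a third point and averaging it over an interval of length $\lambda$ gives $\|u-u(\cdot-\zeta)\|_\chi^4\le C\lambda G$. This proves the claim for $u$. For $h$, apply \eq{Hchi} to $u-u(\cdot-\zeta)$, whose $H^{-1}$-norm is at most $CP^{1/2}\min(|\zeta|,1)$, and use $\int\varrho\min(\zeta^4,1)\le C\lambda$.

Now
\[
I_2=\tfrac14\iint\varrho\,\bigl[(\chi+\tchi)(h+\tilde h)\delta h+(h^2+\tilde h^2)\delta\chi\bigr]\delta u .
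\]
By \eq{incr}, the first part is at most $CP^{1/2}\lambda^{1/2}(G+P^2)^{1/2}$. Since
\[
\varrho\min(|\zeta|,1)\le C\lambda^{1/2}\min(|\zeta|^{-1/2},\zeta^{-2}),
\]
the second part is at most $C\lambda^{1/2}P^{1/2}\|h\|_\chi^2$. Using $\lambda=P$, \eq{Hchi} and \eq{interp}, we get $|I_2|\le CP(G+P^2)^{1/2}$.

\emph{Estimating $I_3$:} This term is odd in $u$, and we show that it nearly cancels over half a period. Let $\Pi$ be the projection onto $|\xi|\le1$. Since $|\widehat{u^2}|\le2P$, Duhamel's formula gives
\begin{equation}
\bigl\|\Pi\bigl(u(t+t')-e^{t'\Hi}u(t)\bigr)\bigr\|\le CP\qquad\mbox{for }0\le t'\le\pi .
\label{duh}
\end{equation}
The spectra of $\chi$ and $\phi$ lie in $[-1,1]$, and that of $q$ lies in $[0,\infty)$. Therefore the second integral in $I_3$ is a bounded cubic form in $\Pi u\in L^2$. Also $\Bo_\phi=\Pi\Bo_\phi\Pi$. In particular $|I_3|\le CP^{3/2}$.

Fix $t$ and put $g=\partial_x\Bo_\phi u(t)$. By \eq{duh}, $e^{\pi\Hi}=-1$ and \eq{ent},
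\begin{align*}
I_3(t)+I_3(t+\pi)&=-\tfrac12\int g\bigl(u^2(t+\pi)-u^2(t)\bigr)+O(P^2)\\
&=-\int_t^{t+\pi}\!\!\int\bigl(\tfrac13g'u^3+guh\bigr)+\int_{[t,t+\pi]\times\Rl}g\,d\mathfrak m+O(P^2).
\end{align*}
We have $\|g\|_*\le CP^{1/2}$, so $|\int g'u^3|\le CP\|u\|_\chi^2$. The integral $\int guh=\frac12\operatorname{Im}\int gq^2$ depends only on $\Pi u$. At time $t+t'$ it equals
\[
\tfrac12\operatorname{Im}\Bigl[e^{-2it'}\int gq(t)^2\Bigr]+O(P^2),
\]
by \eq{duh}, and the first term integrates to zero over $0\le t'\le\pi$. Integrating in $t$ and using \eq{interp}, we find that
\[
\Bigl|\int_{t_0}^{t_1}I_3\,dt\Bigr|\le CP^{3/2}+CP\int_{t_0}^{t_1}(G+P^2)^{1/2}\,dt .
\]

For $t_0>0$, the function $G$ is bounded on $[t_0,t_1]$. We integrate \eq{dA} over this interval, absorb the errors by Young's inequality, and let $t_0\to0$. The bound for $\|u\|_\chi$ then follows from \eq{interp}.
\end{proof}

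\subsection{The limit for entropy solutions}

Here $u=\eps w^\eps$, and $\lambda=P=O(\eps^2)$. Lemma~\ref{lem:bh} and its translates give hypothesis (b) of Lemma~\ref{lem:compact}, with $\hat w^\eps=w^\eps$. They also give $\int_0^T\|w^\eps\|_\chi^4\,d\tau\le C_T$.

We use the normal form variable $u+\frac12\moddf h^2$ of \cite{biello,hi}, but only against test functions. Let $\varphi$ be a $C_c^\infty$-function or its Hilbert transform, and let $\gamma=\moddf\varphi$. Define
\[
Z(\varphi)=(u,\varphi)+\tfrac12\int\gamma h^2,\qquad
M(u;\gamma)=\int\bigl(\tfrac13\gamma'u^3+u^2\partial_x\Bo_\gamma u\bigr).
\]
By Lemma~\ref{lem:B}, $\frac12\int\gamma h^2=\frac12\int\gamma u^2+(u,\Bo_\gamma u)$. Hence \eq{ent} gives
\[
\frac d{dt}\,\tfrac12\int\gamma h^2=-\int\gamma uh+M(u;\gamma)-\int\gamma\,d\mathfrak m .
\]
The identity $2\Hi(uh)=h^2-u^2$ implies that $\int\gamma uh=\frac12\int\varphi'(u^2-h^2)$. Therefore
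\[
\frac d{dt}Z(\varphi)=-Z(\Hi\varphi)+M(u;\gamma)-\int\gamma\,d\mathfrak m .
\]
We apply this to $e^{t\Hi}\varphi$ with $\varphi\in C_c^\infty$. Both $\mathfrak m$ and the quadratic part of $Z$ are $O(\eps^2)$, so
\begin{equation}
(v^\eps(\tau),\varphi)=(w^\eps(0),\varphi)+\int_0^\tau M\bigl(w^\eps;\moddf\Ro\varphi\bigr)\,d\tau'+O(\eps).
\label{nf}
\end{equation}
Since $|M(w;\gamma)|\le C\|w\|\|w\|_\chi^2$, hypothesis (a) holds. Lemma~\ref{lem:compact} now provides $v$ and proves \eq{conv}. By \eq{kv} and the argument for \eq{interp}, both $\|v\|_\chi^4$ and $\|\Hi v\|_\chi^4$ are locally integrable in $\tau$.

The difference $w^\eps-\Ro v$ tends to zero in $L^2(\chi\,dxd\tau)$ on $[0,T]\times\Rl$, and weakly in $L^2$ for each $\tau$. Thus $\partial_x\Bo_\gamma(w^\eps-\Ro v)$ tends to zero pointwise and is bounded by $C\chi$. With the $L^4(\chi)$-bounds, this allows us to replace $w^\eps$ by $\Ro v$ in \eq{nf}. By \eq{avg}, it remains to check that
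\begin{equation}
\frac1{2\pi}\int_0^{2\pi}M\bigl(e^{\alpha\Hi}v;\moddf e^{\alpha\Hi}\varphi\bigr)\,d\alpha=\Lambda(\varphi',v,v,v).
\label{res}
\end{equation}

By mollification and \eq{Lam}, we may assume that $v\in H^\infty$. For smooth $u$, the definition of $\Bo_\gamma$ gives $M(u;\gamma)=-\frac12\int\gamma h\moddf u^2$. Write $v=\psi+\bar\psi$ with $\psi=\Pi_+v$, where $\Pi_+$ projects onto positive frequencies. If $u=e^{\alpha\Hi}v$, then the coefficient of $e^{-i\alpha}$ in $h\moddf u^2$ is $2iW$, where
\[
W=|\psi|^2\moddf\psi-\psi\moddf|\psi|^2 .
\]
Hence the left-hand side of \eq{res} is $(\varphi',2\operatorname{Re}\Pi_+W)$. On the other hand, \eq{inv} shows that only terms with two factors $\psi$ and one factor $\bar\psi$ contribute to $\Pi_+F[v]$. Thus
\begin{align*}
\Pi_+F[v]=\tfrac12\Pi_+\bigl[&\moddf(|\psi|^2\psi)-2\psi\moddf|\psi|^2-\bar\psi\moddf\psi^2\\
&+\psi^2\moddf\bar\psi+2|\psi|^2\moddf\psi\bigr]=\Pi_+W,
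\end{align*}
where we used $\moddf=-i\partial_x$ on positive frequencies. This proves \eq{res} and completes the proof of Theorem~\ref{th:main}.

\section{Weak-strong uniqueness}

In this section, we prove Theorem~\ref{th:strong}. The main step is the uniqueness statement in part (ii). Let $v$ be a dissipative solution with $v(0)=V(0)$, and put $e=v-V$ and $X=\|e\|^2$.

We first construct a weight adapted to $V$. Let
\[
b_n=\sup_{\tau\le T}\|V(\tau)\|_{H^3(n-2,n+2)},\qquad b(x)=\sum_{n\in\mathbb Z}b_n\chi(x-n).
\]
Since $V\in C^1([0,T];H^3)$, Minkowski's inequality shows that $(b_n)\in\ell^2$. It follows that
\[
|V|+|V_x|+|V_{xx}|\le Cb,\qquad b*\jp{\cdot}^{-2}\le Cb,\qquad\sum_n\sup_{[n,n+1]}b^2<\infty,
\]
and $\tilde b\le Cb$ for $|\zeta|\le1$. By \eq{weak}, the functions $\int b^2k[v]$ and $K=\int b^2k[e]$ are integrable on $[0,T]$.

Estimate \eq{Lam} holds with $b$ in place of $\chi$ in $\|g\|_*$, and with $b^2$ as the weight on $k$. So we may take $V$ as a test function in \eq{weak}, after truncation and mollification. We have $(v,\partial_xF[V])=3\Lambda(V_x,V,V,v)$, and $\Lambda(V_x,V,V,V)=0$ by translation invariance. Therefore $\|V\|$ is constant and
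\[
\frac d{d\tau}(v,V)=3\Lambda(V_x,V,e,e)+\Lambda(V_x,e,e,e).
\]

The first term is at most $CX$, since $|\delta V_x\delta V|/\zeta^2\le C\jp{\zeta}^{-2}$. We split the second at $|\zeta|=r\le1$ and use the Cauchy-Schwarz inequality on $|\zeta|\le r$. This gives
\[
|\Lambda(V_x,e,e,e)|\le C(rXK)^{1/2}+C\Bigl(1+\log\frac1r\Bigr)\int b|e|^3 .
\]

Suppose that $e(x)\ne0$. The set where $|e|>|e(x)|/2$ has measure at most $r'=4X/e(x)^2$. Hence $|\delta e|\ge|e(x)|/2$ on a subset of $|\zeta|\le r'$ of measure at least $r'$, and $k[e](x)\ge e(x)^6/(64X)$. Since $b$ is bounded, we deduce that
\[
\int b|e|^3\le\Bigl(\int b^4e^6\Bigr)^{1/4}X^{3/4}\le CXK^{1/4}.
\]
We choose $r=\min(X,1)$ and use $\|v(\tau)\|\le\|v_0\|$ to get
\[
X(\tau)\le C\int_0^\tau(1+K^{1/2})\,X\Bigl(1+\log_+\frac1X\Bigr)d\tau' .
\]
Osgood's lemma implies that $X=0$.

Finally, \eq{dist} and the conservation of impulse for fronts, or the decrease of $\|u\|$ for entropy solutions, give
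\begin{equation}
\int\Er[\Ro\sigma]\,dx\le\tfrac12\|v_0\|^2+\tfrac12\|\sigma\|^2-(v^\eps(\tau),\sigma)+o(1),
\label{final}
\end{equation}
uniformly in $\tau$ and $\sigma\in L^2$. Take any subsequence provided by Theorem~\ref{th:main}. For part (i), put $\sigma=v_0$. The right-hand side of \eq{final} tends to zero uniformly for $\tau\le\tau_\eps$, because $v$ is weakly continuous. For part (ii), put $\sigma=V(\tau)$. The right-hand side tends to zero uniformly on $[0,T]$, because $v=V$, $\|V\|=\|v_0\|$, and $V([0,T])$ is compact in $L^2$. Every sequence $\eps\to0$ has such a subsequence, so both limits hold for the whole family.

\end{document}
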